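# The exact cost of EF1 and EQ1 for indivisible chores

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A set $O$ of $m$ indivisible chores is divided among $n$ agents with nonnegative additive costs, normalized so that $c_i(O)=1$. Put $\mu(o)=\min_i c_i(o)$, extended additively to sets. The social cost of an allocation $A$ is $\mathrm{SC}(A)=\sum_i c_i(A_i)$. Its minimum is $\mathrm{OPT}=\mu(O)$, and the *loss* of $A$ is $\mathrm{SC}(A)-\mathrm{OPT}$.

Write $\hat c_i(S)=c_i(S)-\max_{o\in S}c_i(o)$, with $\hat c_i(\emptyset)=0$. An allocation is

- **EF1** if $\hat c_i(A_i)\le c_i(A_j)$ for all $i,j$;
- **EQ1** if $\hat c_i(A_i)\le c_j(A_j)$ for all $i,j$.

The *cost* of a fairness notion is the supremum, over $n$-agent instances, of the least loss of a fair allocation. SC-EF1 and SC-EQ1 are the problems of finding a fair allocation of minimum social cost.

### Previous results

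Li, Sun and Xing [1] introduced the cost of fairness. They placed the costs of EQ1 (for $n\ge2$) and EF1 (for $n\ge3$) in $[1-1/n,\,1]$, and gave polynomial-time algorithms with additive error $1$ for both problems. For every $n\ge3$, they proved that additive error below $1/2$ is NP-hard for SC-EQ1, and that additive error below $\frac{n-1}{2n+2}$ is NP-hard for SC-EF1.

Since then, Mahara [2] has proved that EF1 and Pareto optimality are compatible for chores. Lin, Wu and Zhou [3] have determined the cost of EFX for restricted additive costs, and Teh [4] has studied social cost under temporal EF1. To my knowledge, the above bounds of [1] have not been improved.

### New results

**Theorem 1.** For every $n\ge3$, the cost of EF1 is exactly $1-1/n$.

**Theorem 2.** For every $n\ge2$, the cost of EQ1 is exactly $1-1/n$. An EQ1 allocation with loss at most $1-1/n$ can be found in polynomial time.

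**Theorem 3.** For all fixed $n$ and $\varepsilon>0$, SC-EQ1 can be approximated in polynomial time with additive error $1/2+\varepsilon$. By [1], the constant $1/2$ is optimal for every $n\ge3$ unless P = NP.

**Theorem 4.** For every fixed $n\ge4$, it is NP-hard to approximate SC-EF1 within any additive constant smaller than $\max\{\frac12,\ 1-\frac{12}{n+8}\}$.

So the approximation threshold is $1/2$ for EQ1, while for EF1 it tends to $1$. The upper bound in Theorem 1 is an existence result; I do not give a polynomial-time algorithm for it.

### Tools

I write $S+o$ and $S-o$ for adding and removing a chore. The function $\hat c_i$ is monotone and satisfies $\hat c_i(S+o)\le\min\{c_i(S),\ \hat c_i(S)+c_i(o)\}$.

**KKM lemma.** Let $C_1,\dots,C_n$ be closed subsets of the standard simplex in $\mathbb R^n$. If every point $x$ of the simplex lies in some $C_i$ with $x_i>0$, then $\bigcap_i C_i\ne\emptyset$.

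**Extension lemma** [5]. A partial EF1 allocation can be completed to an EF1 allocation by permuting and enlarging its bundles.

To see this, give the next chore to an agent who envies nobody. If there is none, first let each agent point to her cheapest bundle and trade along a cycle. This preserves EF1 and creates such an agent.

## 2. The cost of EF1

The upper bound uses three constructions. A price-based allocation works unless one agent is the cheapest for almost all chores, measured by price. In that case, either an iterated matching works, or that agent can take most of those chores.

### 2.1 A price-based allocation

The next lemma builds on Mahara's KKM argument [2], which draws on [6] and on the price-EF1 condition of [7]. The new feature is that a chore of maximum price goes to an agent who is cheapest for it.

**Lemma 5.** There exist additive prices $p\ge0$ with $p(O)=1$, numbers $\alpha_i\in[0,1]$ and $L\ge0$, an allocation $A$, and sets $R_i\subseteq A_i$ with $|A_i\setminus R_i|\le1$, with the following properties. Put $P=\max_o p(o)$, and call $o\in A_i$ *starred* if $p(o)=P$ and $c_i(o)=\mu(o)$.

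1. $c_i(o)\ge\alpha_ip(o)$ for all $i,o$. Equality holds on $R_i$ and on every unstarred chore of $A_i$.
2. $p(R_i)\le L\le p(A_i)$ for all $i$.
3. Some chore is starred.

In particular $A$ is EF1, since $c_i(R_i)\le\alpha_iL\le c_i(A_j)$.

*Proof.* First assume the instance is *generic*: all costs are positive, and
$$\prod_{s=1}^r \frac{c_{i_s}(o_{s-1})}{c_{i_s}(o_s)}\ne1$$
for every nontrivial simple path or cycle $o_0,i_1,o_1,\dots,i_r,o_r$ in the complete agent–chore graph. These are finitely many nontrivial polynomial conditions, invariant under rescaling each $c_i$. Hence generic instances are dense among normalized instances. Choose $\rho\in(0,1)$ so close to $1$ that none of the products lies in $[\rho,1/\rho]$. Partition $O$ into sets $X_i$ with $c_i=\mu$ on $X_i$.

*Configurations.* For positive weights $w$, put $p(o)=\min_i w_ic_i(o)$, and call $o$ *tight* for the agents attaining this minimum. Let $P$ be the largest price, and let $P_i$ be the largest price in $X_i$ (zero if $X_i=\emptyset$). Call $o$ *high* if $p(o)\ge\rho P$. Along tight edges the product above equals $p(o_0)/p(o_r)$. So the tight graph is a forest, and each tree contains at most one high chore.

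A *configuration* is a partition of $O$ into sets $T_1,E_1,\dots,T_n,E_n$ such that, for each $i$, all chores of $T_i$ are tight for $i$, and either

- $E_i=\emptyset$ and $P_i\le\rho P$, or
- $E_i=\{o\}$ with $o\in X_i$ and $p(o)=P_i\ge\rho P$.

Agent $i$'s bundle is $A_i=T_i\cup E_i$. Every $w$ admits a configuration, and a given partition is a configuration on a closed set of weights.

*Choosing the weights.* For $x$ in the simplex put $w_i=x_i+\eta$, where $\eta>0$ is small. Let $C_i$ consist of those $x$ for which either $i$ has a bundle of minimum price in some configuration, or $w_ic_i(o)\ge2p(o)$ for all $o$. This set is closed.

If all coordinates of $x$ are positive, the KKM condition clearly holds. If some coordinate is zero, all prices are at most $\eta$. An agent with $x_i\ge1/n$ then satisfies the second alternative, provided $\eta$ is small enough. So we may fix a point of $\bigcap_iC_i$.

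Let $L$ be the maximum of $\min_i p(A_i)$ over the configurations at this point. Call a chore *flexible* if it is high or is tight for at least two agents. Let $F_i$ be the set of non-flexible chores tight for $i$. Then $F_i\subseteq T_i$ in every configuration. Membership in $C_i$ shows that every agent with at least one tight chore satisfies
$$p(F_i)\le L,\qquad\text{and}\qquad p(F_i)+P_i\le L\ \text{ if }P_i>\rho P.\tag{1}$$

*Choosing the configuration.* Root each tree at its high chore if it has one, and at an agent otherwise. Every flexible chore $o$ has a child; choose one and call it $\chi(o)$. The map $\chi$ is injective.

Among configurations whose bundles all have price at least $L$, choose one that maximizes the number of flexible chores $o$ with $o\in T_{\chi(o)}$. Call a flexible $o\in T_i$ *misplaced* if $\chi(o)\ne i$. A misplaced chore satisfies $p(A_i-o)<L$, since otherwise it could be moved to $T_{\chi(o)}$.

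We now find $R_i\subseteq T_i$ with $|A_i\setminus R_i|\le1$ and $p(R_i)\le L+(1-\rho)P$. If $T_i=\emptyset$, take $R_i=\emptyset$. Otherwise (1) applies, and there are three cases.

- **$E_i=\emptyset$.** If $T_i$ has a misplaced chore $o$, take $R_i=T_i-o$. If not, $T_i$ has at most one flexible chore, and we take $R_i=F_i$.
- **$E_i=\{o\}$ and $P_i=\rho P$.** Moving $o$ to $T_{\chi(o)}$ gives a configuration, so maximality forces $p(T_i)<L$. Take $R_i=T_i$.
- **$P_i>\rho P$.** If $T_i$ has a misplaced chore, then $p(T_i)<L-P_i+P$. If not, $p(T_i)\le p(F_i)+P\le L-P_i+P$. Take $R_i=T_i$.

Some agent has $P_i=P$, so some $E_i$ is nonempty. Rescale $w$, $p$ and $L$ so that $p(O)=1$, and put $\alpha_i=1/w_i$. Summing $c_i\ge\alpha_ip$ over $O$ gives $\alpha_i\le1$.

*The limit.* Approximate an arbitrary instance by generic ones, with $\rho\to1$. Pass to a subsequence on which all the sets are constant and $p,\alpha,L$ converge. In the limit, every chore in a set $E_i$ is starred, and properties 1–3 hold. ∎

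### 2.2 The structure of a counterexample

Let $n\ge3$. Through §2.4, suppose for a contradiction that **every EF1 allocation has loss greater than $1-1/n$**.

Apply Lemma 5, and number the agents so that $\alpha_1$ is smallest. Then $\mu\ge\alpha_1p$, and hence $c_1=\mu$ on $A_1$. Put
$$I=\{2,\dots,n\},\quad N=n-1,\quad \theta_i=1-\alpha_i,\quad q_i=p(A_i),\quad q=q_1.$$
**A bar denotes a sum over $I$**; for example, $\bar c=\sum_{i\in I}c_i$. The additive function $e_i=c_i-\alpha_ip$ is nonnegative and has total mass $\theta_i$. Also $L\le q_i\le L+P$, so $L+P\ge1/n$.

Give each chore $o\in A_i$ the score $p(o)-c_i(o)+\mu(o)$. The scores add up to one minus the loss of $A$, which is less than $1/n$. A chore that is starred or lies in $A_1$ has score $p(o)$. Any other chore of $A_i$ has score $\theta_ip(o)+\mu(o)\ge0$. A starred chore outside $A_1$ would therefore make the total at least $L+P\ge1/n$. So all starred chores lie in $A_1$, and $q\ge\max\{L,P\}$.

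Put $\Delta=L+P-q\le\min\{L,P\}$ and $\nu=\mu(O\setminus A_1)$. Summing the scores gives
$$\sum_{i\in I}\theta_iq_i+\nu\ <\ \delta:=\frac1n-q=\frac1n\sum_{i\in I}(q_i-q)\ \le\ \frac{N\Delta}{n}.\tag{2}$$
In particular $\delta$, $\Delta$ and $L$ are positive. Define
$$X=\{o:c_1(o)=\mu(o)\}\supseteq A_1,\qquad Y=O\setminus X,\qquad Q=\sum_{i\in I}\alpha_iq_i .$$

**Lemma 6.** We have
$$\sum_{i\in I}\theta_iq_i<\Delta Q\le2LP\bar\alpha,\qquad \bar\theta\le2P\bar\alpha,\tag{3}$$
$$p(Y)\le N\mu(Y),\qquad \bar\theta+p(Y)+N\hat c_1(X)\le1-\frac2n.\tag{4}$$

*Proof.* By (2), $Q=1-q-\sum_{i\in I}\theta_iq_i>N/n$. Using (2) again gives the first inequality of (3). The second follows from $Q\le(L+P)\bar\alpha$ and $\Delta(L+P)\le2LP$. The third then follows from $q_i\ge L$.

For each $i\in I$,
$$n\delta\le(n-2)\Delta+q_i-q\le(n-3)L+q_i\le(n-2)q_i.$$
Next, $1\le q+N(L+P)\le(2n-1)q$, so $n\delta=1-nq\le(1-q)/2$. Since $N/2\le n-2$, both $1/q_i$ and $N/(1-q)$ are at most $(n-2)/(n\delta)$. Thus (2) gives
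$$\bar\theta+\frac{N\nu}{1-q}<1-\frac2n.\tag{5}$$

Hence $\alpha_i>2/n\ge1/N$ for all $i\in I$. On $Y$, the minimum cost is attained by an agent of $I$, so $p(Y)\le N\mu(Y)$. Finally, $\nu\ge\alpha_1(1-q)$, and so
$$\hat c_1(X)\le c_1(X\setminus A_1)+c_1(R_1)\le\nu-\mu(Y)+\alpha_1q\le\frac{\nu}{1-q}-\mu(Y).$$
Together with (5), this proves (4). ∎

### 2.3 An iterated matching

Choose $z\in X$ maximizing $\bar c(z)$. Since $X$ contains a starred chore,
$$\bar c(z)\ge\bar\alpha P.$$
Add dummy chores of zero cost and zero price to $X$, so that $|O-z|=nT$ for an integer $T\ge1$. This affects neither our supposition nor (3) and (4).

Allocate $O-z$ in $T$ rounds, by a variant of iterated matching [8]. In round $r$, agent 1 first takes her cheapest remaining chore $u_r$. Then the agents of $I$ receive one remaining chore each, by a minimum-cost matching. Let $M_r$ be the set of matched chores, and let $f_r$ be the cost of the matching. At the end, agent 1 also takes $u_{T+1}:=z$.

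An agent's chore in round $r$ costs her no more than any chore allocated in rounds $r+1,\dots,T$. So after removing her last chore, an agent of $I$ envies nobody. Agent 1 envies nobody after removing $z$. Thus the allocation is EF1. For the same reason, the matchings of **any subset of the rounds** form a partial EF1 allocation among $I$.

Define disjoint blocks $B_r=M_r+u_{r+1}$ of size $n$, and put
$$s_r=\frac{\bar c(B_r)}n-f_r\quad(r<T),\qquad s_T=\frac{\bar c(B_T)}n-f_T+\mu(Y).$$
Fix $j\in I$ with $\alpha_j$ largest.

**Lemma 7.** Every $s_r$ is nonnegative. If $M_r\cap X\ne\emptyset$, there is a chore $x_r$ with
$$\alpha_jp(x_r)\le\frac{c_j(B_r)}n+Ns_r,\tag{6}$$
where $x_r\in M_r\cap X$ if $r<T$, and $x_r\in B_T\cap X$ if $r=T$.

*Proof.* Let $r<T$. All of $B_r$ was available to the matching. A uniformly random injection $I\to B_r$ has expected cost $\bar c(B_r)/n$, so $s_r\ge0$.

Now fix any $x\in B_r$, and modify the injection: whenever $j$ gets $x$, give her the unused chore instead. Her chore is then uniform on $B_r-x$, so
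$$s_r\ge\frac{c_j(B_r)}n-\frac{c_j(B_r)-c_j(x)}N=\frac1N\Big(c_j(x)-\frac{c_j(B_r)}n\Big).$$
This gives (6) for any choice of $x_r$.

For the last round put $U=M_T\cap Y$, $V=M_T\cap X$ and $b=|U|$. Let $x_T$ have minimum price in $V+z$. Then
$$n\alpha_jp(x_T)-c_j(B_T)\le\xi:=b\,\alpha_jp(x_T)-c_j(U).$$
It suffices to show that $s_T\ge0$, and that $\xi\le nNs_T$ when $V\neq\emptyset$. A random matching gives $f_T\le\bar c(M_T)/N$. By the choice of $z$, this implies
$$nNs_T\ge b\,\bar c(z)-\bar c(U)+nN\mu(Y).\tag{7}$$

*Case $b=0$.* Here $s_T\ge0=\xi$.

*Case $b>n/2$.* By (3) and (4), $\bar c(U)\le\bar\theta+\bar\alpha p(Y)\le2P\bar\alpha+N^2\mu(Y)$. So (7) gives $nNs_T\ge(b-2)\bar\alpha P\ge0$. If $V\ne\emptyset$, then $b\le n-2$. This forces $n\ge5$, $b\ge3$ and $\bar\alpha=N-\bar\theta>3$. Hence $(b-2)\bar\alpha P\ge bP\ge\xi$.

*Case $1\le b\le n/2$.* Here $V\ne\emptyset$. For $i\in I$, let $\gamma_i$ be the average of $c_i$ on $V$, and put
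$$d_i=\frac{c_i(U)}b-\gamma_i,\qquad d=\min_{i\in I}d_i,\qquad\kappa=\bar d-Nd\ge0,\qquad\sigma=\bar c(z)-\bar\gamma\ge0.$$
Assign $U$ to an agent attaining $d$ together with $b-1$ uniformly random other agents of $I$. Assign $V$ to the rest, and use uniformly random bijections within both groups. This shows
$$f_T\le\bar\gamma+bd+\frac{b-1}{n-2}\,\kappa .$$
Since $\bar c(B_T)=n\bar\gamma+b(Nd+\kappa)+\sigma$, we get
$$ns_T\ge\sigma-bd+\frac{n-2b}{n-2}\,\kappa+n\mu(Y)\ge\sigma+p(Y)-bd.\tag{8}$$
Also $\xi\le b\gamma_j-c_j(U)=-bd_j\le-bd\le ns_T$. So it remains only to prove $s_T\ge0$.

Suppose $s_T<0$. Then $bd>\sigma+p(Y)$ by (8). Let $\pi$ be the average price on $V$, and put $\beta_i=\gamma_i-\alpha_i\pi\ge0$. For $i\in I$,
$$e_i(U)\ge bd+b\gamma_i-p(Y)\ge\sigma+\alpha_i\pi+b\beta_i,\qquad e_i(V)=(N-b)\beta_i .$$
Hence $\theta_i\ge\alpha_i\pi+\sigma+N\beta_i$. Moreover $\sigma+\bar\beta=\bar c(z)-\bar\alpha\pi\ge\bar\alpha(P-\pi)$. Using $q_i\ge L$ and $N\ge2$,
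$$\sum_{i\in I}\theta_iq_i\ge\pi Q+NL(\sigma+\bar\beta)\ge\pi Q+(P-\pi)\,2L\bar\alpha .$$
Both $Q$ and $2L\bar\alpha$ are at least $\Delta Q/P$, by $\Delta\le P$ and (3). So the right side is at least $\Delta Q$, contradicting (3). ∎

Put $S=\sum_rs_r\ge0$. The agents of $I$ pay $\sum_rf_r\le1-\frac1n+\mu(Y)-S$ in total, and $\mathrm{OPT}=c_1(X)+\mu(Y)$. Since the loss exceeds $1-1/n$,
$$c_1(z)+\sum_{r=1}^Tc_1(u_r)>c_1(X)+S.\tag{9}$$

### 2.4 Giving most of $X$ to agent 1

Let $\tau$ be the sum of $c_1(u_r)$ over the rounds $r\le T$ with $M_r\subseteq Y$.

**Lemma 8.** If $Z\subseteq X$ and $\bar\theta+\alpha_jp(O\setminus Z)\le1-1/n$, then $\hat c_1(Z)>\tau$.

*Proof.* Suppose $\hat c_1(Z)\le\tau$, and put $W=O\setminus Z$. The rounds with $M_r\subseteq Y$ give a partial EF1 allocation of $W$ among $I$. Each of its bundles costs agent 1 at least $\tau$. Complete it to an allocation of $W$ among $I$ by the extension lemma, and give $Z$ to agent 1. Then agent 1 satisfies EF1.

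Each $i\in I$ has $c_i(W)\le\theta_i+\alpha_ip(W)\le1-1/n$, so $c_i(Z)\ge1/n$. By EF1 within $I$, her cost after removing her costliest chore is at most $c_i(W)/N\le1/n$. So the whole allocation is EF1.

The agents of $I$ pay at most $\bar\theta+\alpha_jp(W)\le1-1/n$ in total, and agent 1 pays $\mu(Z)\le\mathrm{OPT}$. The loss is at most $1-1/n$, contrary to our supposition. ∎

**Proof of Theorem 1.** Let $D$ be the set of chores $x_r$ from Lemma 7, over the rounds in which $M_r$ meets $X$. If $z\notin D$, put $v=z$. Otherwise choose any $v\in M_T\cap X$. In both cases $v\in X\setminus D$, and $D+v$ consists of $z$ and one chore from each $M_r$ that meets $X$.

Every chore of $M_r$ costs agent 1 at least $c_1(u_r)$. So (9) gives $\tau+c_1(D+v)>c_1(X)+S$. Consequently
$$S<\tau\qquad\text{and}\qquad\hat c_1(X\setminus D)\le c_1(X)-c_1(D+v)<\tau.\tag{10}$$

By (4), Lemma 8 applies to $Z=X$, so $S<\tau<\hat c_1(X)$. Summing (6) now gives
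$$\alpha_jp(D)\le\frac1n+NS\le\frac1n+N\hat c_1(X).$$
By (4) again, $\bar\theta+\alpha_jp(Y\cup D)\le1-1/n$. Lemma 8 with $Z=X\setminus D$ then contradicts (10). This proves the upper bound.

The matching lower bound is from [1]. Take $nk$ *ordinary* chores, each costing $\varepsilon$ to agent 1 and $1/(nk)$ to the others. Add a chore $y$ costing $1-nk\varepsilon$ to agent 1 and $0$ to the others.

Since $n\ge3$, some agent $i\ne1$ does not hold $y$. Under EF1, agent 1 has at most one more ordinary chore than $i$, who has at most one more than any other agent. So agent 1 has at most $k+2$ of them, and the loss is at least $1-\frac{k+2}{nk}-nk\varepsilon$. Let $\varepsilon\to0$ and then $k\to\infty$. ∎

**Remark (two agents).** For $n=2$ the cost of EF1 is $1/6$, by combining known results. Some EF1 allocation has social cost at most $\frac54\mathrm{OPT}$ [9]. For two agents with normalized values for goods, some EF1 allocation attains $7/8$ of the optimal welfare [10]. Swapping the two bundles turns this into an EF1 chore allocation with loss at most $(2-\mathrm{OPT})/8$. Now $\min\{\mathrm{OPT}/4,\,(2-\mathrm{OPT})/8\}\le1/6$. Conversely, the costs $(\frac13+\varepsilon,\frac13+\varepsilon,\frac13-2\varepsilon)$ and $(\frac12,\frac12,0)$, an example from [11], force loss at least $\frac16-\varepsilon$.

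## 3. The cost of EQ1

**Proof of Theorem 2.** For the lower bound, as in [1], take $k=1$ in the instance above. If agent 1 holds two ordinary chores, some other agent has cost $0$, which violates EQ1. So the least loss of an EQ1 allocation is at least $1-1/n-n\varepsilon$.

For the upper bound, we modify the transfer algorithm of [1] by optimizing over the chore as well as the recipient. Start from an allocation of social cost $\mathrm{OPT}$, and maintain
$$H=\max_i\hat c_i(A_i),\qquad D=\{i:c_i(A_i)<H\}.$$
While $D\ne\emptyset$, choose a donor $d$ with $\hat c_d(A_d)=H$. Choose $(i,o)\in D\times A_d$ minimizing $c_i(o)$, and move $o$ to $i$. Call $c_i(o)$ the *charge* of the move.

After a move, the donor's bundle is nonempty and costs her at least the old $H$. The recipient's $\hat c$-value is below the old $H$. Hence $H$ never increases, $D$ never gains a member, and an agent who has donated never receives again. So there are at most $mn$ moves, and the final allocation is EQ1.

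If no move occurs, the loss is zero. Otherwise let $H_0$ be the initial value of $H$, and let $x$ be the largest charge. At most $n-1$ agents ever receive a chore, and each of them ends with cost at most $H_0+x$. No other agent's cost increases. Therefore
$$\text{loss}\le(n-1)(H_0+x).\tag{11}$$

Let $j$ be the last recipient, so that $j\in D$ at every move. Let $\varphi(o)$ be the cost of $o$ to its final owner. Then $\varphi(o)\le c_j(o)$ for all $o$.

*Claim.* For each move, of charge $y$ say, there is a chore $z$ that is never moved and satisfies
$$c_j(z)+\sum_o\big(c_j(o)-\varphi(o)\big)\ge y,$$
where the sum runs over the chores whose last move precedes this move.

We use induction on time. Let $o'$ be a chore in the donor's final bundle. She already held it at this move, so $c_j(o')\ge y$ by the choice rule. If $o'$ is never moved, take $z=o'$. Otherwise its last move came earlier and had charge $\varphi(o')$. Apply the induction hypothesis to that move and add the term $c_j(o')-\varphi(o')$. All further terms are nonnegative, so the claim follows.

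Apply the claim to a move of charge $x$. Since $c_j\ge\mu$,
$$\text{loss}=\sum_{o\text{ moved}}\big(\varphi(o)-\mu(o)\big)\le\sum_{o\text{ moved}}\big(c_j(o)-\mu(o)\big)+c_j(z)-x\le1-\mu(O-z)-x.$$
Initially each chore is with a cheapest agent, so $H_0\le\mu(O-z)$. Thus $\text{loss}\le1-(H_0+x)$. Adding $n-1$ times this inequality to (11) gives $n\cdot\text{loss}\le n-1$. ∎

## 4. The optimal additive approximation for EQ1

**Proof of Theorem 3.** Fix $n$ and $\varepsilon\in(0,1)$. We achieve error $\frac12+(3n+1)\varepsilon$, which suffices after rescaling $\varepsilon$.

Call a chore *big* if it costs some agent more than $\varepsilon$, and *small* otherwise. There are at most $K=\lceil n/\varepsilon\rceil$ big chores. Put $\gamma=\varepsilon/(4nK)$.

By standard trimming [12], we can compute in polynomial time a list $\mathcal L$ of allocations of the small chores with the following property. For every allocation $S^*$ of the small chores, some $S\in\mathcal L$ satisfies
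$$(1-\gamma)c_i(S_i^*)\le c_i(S_i)\le(1+\gamma)c_i(S^*_i)\quad\text{for all }i.$$
To do so, add the chores one at a time. Keep one cost vector in each cell of a geometric grid of ratio $1+\gamma/(2m)$, treating zero coordinates separately.

For an allocation $G$ of the big chores and $S\in\mathcal L$, put
$$h_i=\hat c_i(G_i),\qquad\ell_i=c_i(G_i\cup S_i),\qquad H=\max_i\hat c_i(G_i\cup S_i).$$
Call the pair $(G,S)$ *good* if $\max_ih_i\le\min_i\ell_i$.

*Finishing a good pair.* Among the agents holding a small chore, take one with the largest $\hat c$-value. If this value exceeds the minimum cost of an agent, move one of her small chores to an agent of minimum cost, and repeat.

As in §3, this largest value never increases and a donor never receives again. So there are at most $mn$ moves. The minimum cost never decreases. At the end, agents with small chores satisfy EQ1 by the stopping rule, and the others satisfy it because the pair was good. Agent $i$ ends with cost at most $\max\{\ell_i,\,H+\varepsilon\}$.

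*The algorithm* tries all of the at most $n^K|\mathcal L|$ pairs, finishes the good ones, and returns the cheapest result. It remains to show that a suitable good pair exists.

Let $A^*$ be an optimal EQ1 allocation, with individual costs $\ell_i^*$, and put $L^*=\min_i\ell^*_i$. Let $G$ be its big part, and let $S\in\mathcal L$ approximate its small part. Then $\ell_i\le\ell_i^*+\varepsilon$. Let $\Lambda\le L^*$ be the initial value of $\max_ih_i$. We have
$$h_i\le\Lambda,\qquad\ell_i\ge(1-\gamma)\Lambda,\qquad H\le L^*+2\varepsilon.\tag{12}$$
The last bound holds because replacing the small part lowers the largest chore cost in a bundle by at most $\varepsilon$. We now modify $G$ while preserving (12).

Suppose the pair is not good. Sort the two lists separately, as $h_{(1)}\ge\dots\ge h_{(n)}$ and $\ell_{(1)}\le\dots\le\ell_{(n)}$. Let $s$ be the largest index with $h_{(s)}>\ell_{(s)}$. Call the first $s$ agents of the first list *donors*, and the first $s$ agents of the second list *receivers*. These groups are disjoint because $h_i\le\ell_i$, so $s<n$.

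Put $\lambda=\max\{\ell_{(s)},h_{(s+1)}\}$. Then $(1-\gamma)\Lambda\le\lambda\le\Lambda$, and

- donors have $h_i\ge\lambda$, while all other agents have $h_i\le\lambda$;
- receivers have $\ell_i\le\lambda$, while all other agents have $\ell_i\ge\lambda$.

Each donor *offers* her two costliest big chores. Giving away either one lowers her $h_i$ by the cost of the second costliest, which is at least $h_i/K$. Her new cost is at least her old $h_i\ge\lambda$. A receiver who takes one chore has $\hat c_i(G_i\cup S_i)\le\lambda$ afterwards. So such a transfer preserves (12).

*If some offered chore costs some receiver at most $\gamma\Lambda$,* make that one transfer and start again. The sum $\sum_ih_i$ drops by at least $(1-\gamma)\Lambda/K-\gamma\Lambda\ge\Lambda/(2K)$. This can happen at most $2nK$ times, and these transfers cost their receivers at most $2nK\gamma\Lambda\le\varepsilon$ in total.

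*Otherwise,* match donors to receivers uniformly at random, and let each donor give a uniformly random one of her two offered chores. Each receiver gets a uniform choice among $2s$ distinct chores, at expected cost at most $1/(2s)$. So some outcome costs the receivers at most $1/2$ in total. Afterwards the receivers have $\ell_i\ge\Lambda\ge\lambda$, and the donors have $h_i\le(1-1/K)\Lambda\le\lambda$. Every agent now satisfies $h_i\le\lambda\le\ell_i$, so the pair is good.

We therefore reach a good pair. Let $a_i$ be the total cost of the chores that agent $i$ received in these transfers, so that $\sum_ia_i\le\frac12+\varepsilon$. After finishing, agent $i$ pays at most
$$\max\{\ell_i^*+\varepsilon+a_i,\ L^*+3\varepsilon\}\le\ell_i^*+3\varepsilon+a_i.$$
Summing over $i$ proves the theorem. ∎

## 5. Hardness for EF1

**Proof of Theorem 4.** As in [1], we reduce from Partition: given positive rational weights of total $2$, decide whether they split into two halves of weight $1$. Costs are listed before normalization, which does not affect EF1. Let $K\ge10n$ be a large constant.

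**The bound $1/2$, for $n\ge4$.** There are two chores $x_1,x_2$ of cost $1$ to everyone. There are also one chore for each weight, costing agent 1 that weight, and $n-3$ chores costing her $K$ each. These additional chores are free for all other agents.

In a yes-instance, give $x_1,x_2$ to agent 1, the two halves to two other agents, and one $K$-chore to each remaining agent. This allocation is EF1 and has normalized social cost $O(1/K)$.

Conversely, suppose agent 1 holds both $x_1$ and $x_2$ in an EF1 allocation. At least two other agents have no $K$-chore, and each of them must hold weight at least $1$. So in a no-instance another agent holds $x_1$ or $x_2$, and the social cost is at least $1/2$.

**The bound $1-\frac{12}{n+8}$, for $n\ge5$.** Put $t=\lfloor(n-2)/3\rfloor$ and $r=\lfloor(t+5)/2\rfloor\ge(n+8)/6$. Besides agents 1 and 2, there are $t$ *holders* and $n-2-t$ *helpers*. The chores are:

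- sets $X$ and $Z$, each of size $r$;
- sets $U$ and $V$, each of size $t$;
- a set $C$ of size $n-2-t\ge2t$, containing disjoint pairs $C_1,\dots,C_t$;
- copies $W_1,\dots,W_t$ of the Partition instance.

The costs per chore are as follows.

| | $X$ | $Z$ | $U$ | $V$ | $C$ | $W_1,\dots,W_t$ |
|---|---|---|---|---|---|---|
| agent 1 | $1$ | $1-1/r$ | $K$ | $0$ | $K$ | $0$ |
| agent 2 | $K^2$ | $1$ | $0$ | $K$ | $K$ | $0$ |
| holder $j$ | $K^2$ | $K$ | $1$ | $1$ | $0$ on $C_j$, else $1$ | the weights on $W_j$, else $0$ |
| helper | $K^2$ | $K$ | $1$ | $1$ | $0$ | $0$ |

*Yes-instance.* Give $X$ to agent 1 and $Z$ to agent 2. Give each holder one chore of $U$ and one of $V$, and give each helper one chore of $C$. Split $W_j$ into halves between the two owners of $C_j$.

Agents 1 and 2 have $\hat c$-value $r-1$, and every other bundle costs them at least that much. Each holder has $\hat c$-value $1$, and every bundle costs her at least $1$. Helpers pay nothing. So the allocation is EF1, with normalized social cost $O(1/K)$.

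*No-instance.* Suppose agent 1 holds at least three chores of $X$ in an EF1 allocation. At most $2r-3\le t+2<n-1$ chores of $X\cup Z$ remain, so some bundle avoids $X\cup Z$. Comparison with that bundle shows that agent 2 holds at most one chore of $X$, and that each holder and helper holds at most one chore of $X\cup Z$.

Every bundle must cost agent 1 at least $2$. So each of the $n-2$ holders and helpers has a chore of $U\cup C$. As $|U\cup C|=n-2$, each has exactly one, and agent 2 has none. Agent 2 must then hold at least three chores of $X\cup Z$, and in particular her $\hat c$-value is positive.

Put $E=X\cup Z\cup V$. By agent 2's EF1 condition, each of the $t$ owners of a $U$-chore also holds a chore of $E$. These owners therefore have $\hat c$-value at least $1$.

- If one of them is a helper, then every owner of a $C$-chore must hold a chore of $E$.
- Otherwise they are exactly the $t$ holders. For each $j$, one of the two owners of $C_j$ must hold a chore of $E$. If neither did, both would need weight at least $1$ from $W_j$, which is impossible in a no-instance.

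In either case, at least $t$ owners of $C$-chores hold a chore of $E$. Hence $|E|\ge3+3+t+t$. But $|E|=2r+t\le2t+5$, a contradiction.

So at least $r-2$ chores of $X$ go to agents other than agent 1, each at normalized cost $1/r-O(1/K)$. The social cost is at least
$$1-\frac2r-O(1/K)\ \ge\ 1-\frac{12}{n+8}-O(1/K).$$
Taking $K$ large enough proves the theorem. ∎
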